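\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Marcinkiewicz multipliers and arbitrary weights]{On the Fefferman--Stein inequality for Marcinkiewicz multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Orlicz maximal functions $M_\Phi$ control the Marcinkiewicz multipliers on the line in inequalities with an arbitrary weight $w$. For $1<p<\infty$ we give a necessary and sufficient condition on $\Phi$. It shows that these multipliers map $L^p(M^kw)$ into $L^p(w)$ exactly when $k>3p/2$. For $p=2$ the known exponent $7$ is thus replaced by the optimal exponent $4$. We also characterize, for regular $\Phi$, the weighted form of the $L\log^{1/2}L$ endpoint estimate. For $\Phi(t)\approx t(\log t)^{1/2}(\log\log t)^a$ it holds if and only if $a>3/2$.
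\end{abstract}

\maketitle

\section{Introduction}

Inequalities with no hypothesis on the weight begin with a 1971 theorem of C. Fefferman and E. Stein \cite{FS}: the Hardy--Littlewood maximal operator $M$ maps $L^1(Mw)$ into $L^{1,\infty}(w)$ for every weight $w$. Singular integrals need a larger majorant than $Mw$. J. M. Wilson \cite{W} and C. P\'erez \cite{P1} showed that they map $L^p(M^kw)$ into $L^p(w)$ when $k>p$, where $M^k$ is the $k$-th iterate of $M$, and this range is sharp. At $p=1$, the conjecture of Muckenhoupt and Wheeden that $Mw$ suffices was disproved in \cite{R,RT}. By \cite{DLR,CLO}, the correct majorant is close to $M_{L\log\log L}w$.

This paper concerns the same questions for the Marcinkiewicz multiplier theorem. A function $m$ on $\R\setminus\{0\}$ is a \emph{Marcinkiewicz multiplier} if
\[
\|m\|:=\sup|m|+\sup_{k\in\Z,\,\pm}\operatorname{Var}\bigl(m;\pm[2^k,2^{k+1}]\bigr)<\infty .
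\]
We write $T_mf=(m\widehat f\,)^\vee$. The weighted Littlewood--Paley theory of J. Bennett and S. Harrison \cite{BH} gives
\[
\int_\R|T_mf|^2w\le C\int_\R|f|^2M^7w
\]
for all weights; see \cite{B}. The operators $T_m$ need not be of weak type $(1,1)$. T. Tao and J. Wright \cite{TW} found that the right endpoint space is given by
\[
\psi(t)=t\log^{1/2}(e+t).
\]
So the problem of Wilson and P\'erez, and that of Muckenhoupt and Wheeden, take the following form. Young functions and $M_\Phi$ are defined in Section 2.

\begin{problem}
Let $1<p<\infty$. For which Young functions $\Phi$ does every Marcinkiewicz multiplier satisfy
\begin{equation}\label{e.strong}
\int_\R|T_mf|^pw\le C\int_\R|f|^pM_\Phi w ,
\end{equation}
and for which does every such multiplier satisfy
\begin{equation}\label{e.end}
w(\{|T_mf|>\lambda\})\le C\int_\R\psi(|f|/\lambda)\,M_\Phi w ,
\end{equation}
with $C$ independent of $f$, $w$ and $\lambda>0$? In particular, how many iterations of $M$ are needed?
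\end{problem}

As far as we know, these questions have remained open even for $p=2$. Our two main theorems answer them.

\begin{theorem}\label{t.A}
Let $1<p<\infty$ and let $\Phi$ be a Young function. Every Marcinkiewicz multiplier satisfies \eqref{e.strong} if and only if
\begin{equation}\label{e.condA}
\int^\infty(\log t)^{p'/2}\Bigl(\frac t{\Phi(t)}\Bigr)^{p'-1}\frac{dt}t<\infty .
\end{equation}
The condition is necessary even for the weak type $(p,p)$ form of \eqref{e.strong}.
\end{theorem}

\begin{theorem}\label{t.B}
Let $\Phi$ be a Young function such that $\Phi(t)/\psi(t)$ is nondecreasing for large $t$. Every Marcinkiewicz multiplier satisfies \eqref{e.end} if and only if
\begin{equation}\label{e.condB}
\int^\infty\Bigl(\frac{\log\log t}{\log t}\Bigr)^{1/2}\frac{dt}{\Phi(t)}<\infty .
\end{equation}
\end{theorem}

Recall that $M^k\approx M_\Phi$ for $\Phi(t)\approx t\log^{k-1}(e+t)$. Evaluating the two integrals gives the next statement.

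\begin{corollary}
Inequality \eqref{e.strong} holds for all Marcinkiewicz multipliers with $M^kw$ in place of $M_\Phi w$ if and only if $k>3p/2$. If $a\ge0$ and $\Phi(t)\approx t(\log t)^{1/2}(\log\log t)^a$ at infinity, then \eqref{e.end} holds for all of them if and only if $a>3/2$. In particular, \eqref{e.end} is true with $M^2w$ and false with $Mw$.
\end{corollary}

The main step is the necessity of \eqref{e.condB}. We build a set $E$ in stages. Each stage intersects the previous set with a large deviation set of a lacunary sum. This makes $|T_m1_E|$ exceed $1$ on very thin sets at many distances from $E$. The masses that a weight can place on these thin sets add up over the stages, while $M_\Phi w$ stays bounded on $E$. Later stages preserve the mass of small intervals, so that they do not disturb earlier ones. This last device is used by Reguera \cite{R}.

We now describe related work. Kurtz \cite{K} proved that $T_m$ is bounded on $L^p(w)$ for $w\in A_p$. The dependence on the $A_p$ constant is studied in \cite{L2} and in the recent preprint \cite{Sharp}. Inequalities with arbitrary weights for Rubio de Francia square functions appear in \cite{F}. The closest work to ours is that of Bakas, Ciccone, Di Plinio, Fraccaroli, Parissis and Vitturi \cite{BCD}. It contains sparse bounds with Orlicz averages, and quantitative weighted estimates, for multipliers singular on lacunary sets and for their square functions. Our Proposition \ref{p.sparse} is a bound of that kind. We claim no priority for it, and we prove it, by the scheme of Lerner \cite{L1}, because we need this exact form.

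To pass from the sparse bound to \eqref{e.strong} we adapt the $B_p$ argument of P\'erez \cite{P2}. For \eqref{e.end} we adapt the layer decomposition of Domingo-Salazar, Lacey and Rey \cite{DLR}, in the Orlicz form of \cite{LOR}. The example behind \eqref{e.condA} is of the type used in \cite{Bo,TW}.

Section 2 collects notation and two known results. Section 3 gives the sparse bound, and Section 4 the inductive construction. The main theorems are proved in Section 5. Section 6 proves a lemma used in Section 3.

\section{Basic concepts}

We put $\ee(x)=e^{2\pi ix}$ and $\av g_Q=|Q|^{-1}\int_Qg$. A weight is a nonnegative locally integrable function. The functions $f$ are bounded with compact support. Implicit constants may depend on $p$ and $\Phi$.

A \emph{Young function} is a convex, strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, normalized by $\Phi(1)=1$. The function $\varphi(t)=\Phi(t)/t$ is nondecreasing. For an interval $Q$, set
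\[
\|g\|_{\Phi,Q}=\inf\{\alpha>0:\av{\Phi(|g|/\alpha)}_Q\le1\},\qquad M_\Phi g(x)=\sup_{Q\ni x}\|g\|_{\Phi,Q}.
\]
Then $Mg\le M_\Phi g$. The same formulas with $\psi$ define $\|g\|_{\psi,Q}$ and $M_\psi$, and with $e^{t^2}-1$ they define $\|g\|_{\exp L^2,Q}$. We use H\"older's inequality
\[
\av{|hg|}_Q\lesssim\|h\|_{\exp L^2,Q}\|g\|_{\psi,Q}.
\]
Convexity gives $|Q|\|g\|_{\psi,Q}\le|Q'|\|g\|_{\psi,Q'}$ for $Q\subset Q'$, and
\begin{equation}\label{e.alpha}
\|g\|_{\psi,Q}\le\alpha+\alpha\av{\psi(|g|/\alpha)}_Q,\qquad\alpha>0.
\end{equation}
The Fefferman--Stein inequality, applied to $\psi(|f|/\lambda)$, gives
\begin{equation}\label{e.FS}
w(\{M_\psi f>\lambda\})\lesssim\int\psi(|f|/\lambda)\,Mw .
\end{equation}

We need two known results. The first is the endpoint theorem of \cite{TW}, written in scale invariant form; see also \cite{BCPV}.

\begin{theorem}[Tao--Wright]\label{t.TW}
If $f$ is supported in $3Q$ and $\lambda>0$, then
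\[
|\{x\in Q:|T_mf(x)|>\lambda\}|\lesssim\lambda^{-1}\|m\|\,\|f\|_{\psi,3Q}|Q|.
\]
\end{theorem}

\begin{lemma}[Zygmund]\label{l.Z}
Let $\xi_k\ge1/|I|$ be increasing, with consecutive ratios at least $4$. Then
\begin{align}
\Bigl\|\sum_kb_k\ee(\xi_k\,\cdot)\Bigr\|_{\exp L^2,I}&\lesssim\|b\|_{\ell^2},\label{e.Z1}\\
\Bigl(\sum_k|\av{f\,\ee(-\xi_k\,\cdot)}_I|^2\Bigr)^{1/2}&\lesssim\|f\|_{\psi,I}.\label{e.Z2}
\end{align}
\end{lemma}

For $I=[0,1]$ and integer frequencies, \eqref{e.Z1} is in \cite[Ch.~V, \S8]{Z}. For real frequencies, write $\xi_k=\lfloor\xi_k\rfloor+\theta_k$ and expand $\ee(\theta_kx)$ in its power series. Scaling gives general $I$, and \eqref{e.Z2} follows by duality.

\begin{definition}
A family of intervals is \emph{$\gamma$-sparse} if its members $Q$ contain pairwise disjoint sets of measure at least $\gamma|Q|$. A finite family in a dyadic grid is \emph{thin} if, for each member $Q$, the members strictly inside $Q$ cover at most $|Q|/16$. We write
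\[
\Lambda_{\mathcal S}(f,g)=\sum_{Q\in\mathcal S}|Q|\,\|f\|_{\psi,Q}\|g\|_{\psi,Q}.
\]
\end{definition}

\begin{remark}\label{r.thin}
If $\mathcal S$ is $\frac16$-sparse, then $\Lambda_{\mathcal S}(f,g)\lesssim\sup\Lambda_{\mathcal S'}(f,g)$, with the supremum over thin families. Indeed, we may assume $\mathcal S$ finite. Each interval lies in an interval, at most six times longer, from one of two fixed dyadic grids. The enlarged intervals form a $\frac1{36}$-sparse family, and each occurs at most $36$ times. In either grid, the descendants of $Q$ that lie $j$ generations below it in this family cover at most $36|Q|/j$. Sorting the generations modulo $16\cdot36$ gives thin families.
\end{remark}

\begin{remark}\label{r.Baire}
Suppose that every Marcinkiewicz multiplier satisfies \eqref{e.end}, or that every one satisfies the weak type form of \eqref{e.strong}. Then the constant is uniform on $\{\|m\|\le R\}$ for each $R$. To see this, note that the multipliers form a Banach space. Those satisfying the inequality with constant $n$ form a closed set, by Plancherel's theorem and Fatou's lemma. By Baire's theorem one of these sets contains a ball. Taking differences and rescaling $\lambda$ proves the claim.
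\end{remark}

\section{The sparse bound}

\begin{proposition}\label{p.sparse}
For bounded, compactly supported $f,g$ there is a $\frac16$-sparse family $\mathcal S$ with $|\langle T_mf,g\rangle|\lesssim\|m\|\,\Lambda_{\mathcal S}(f,g)$.
\end{proposition}

We first reduce to multipliers with one jump at each scale. By symmetry we may assume that $m$ vanishes for $\xi<0$. Take $\chi\in C_c^\infty(\frac12,2)$ with $\sum_k\chi(2^{-k}\xi)=1$ for $\xi>0$. On $[2^{k-1},2^{k+1}]$ we have $m(\xi)=\int1_{\{\xi>s\}}\,d\nu_k(s)$ a.e., where $\nu_k$ is a measure on that interval of total variation at most $2\|m\|$. Hence
\[
|\langle T_mf,g\rangle|\le2\|m\|\sum_k\max_{2^{k-1}\le s\le2^{k+1}}\Bigl|\int_s^\infty\chi(2^{-k}\xi)\widehat f(\xi)\overline{\widehat g(\xi)}\,d\xi\Bigr| .
\]
Let $\xi_k$ attain the maximum. The series converges, so some finite subset $\mathcal K$ of a residue class modulo $4$ carries one eighth of its sum. It is therefore enough to treat
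\[
T=\sum_{k\in\mathcal K}T_k,\qquad\widehat{T_kf}(\xi)=c_k\chi(2^{-k}\xi)1_{\{\xi>\xi_k\}}\widehat f(\xi),\qquad|c_k|=1 .
\]
The $\xi_k$, $k\in\mathcal K$, have consecutive ratios at least $4$. Put
\[
Uf=|Tf|+\Bigl(\sum_{k\in\mathcal K}|T_kf|^2\Bigr)^{1/2}.
\]
The multipliers of the operators $\sum\pm T_k$ have bounded norm. So Theorem \ref{t.TW}, with the inequalities of Kolmogorov and Khintchine, gives
\begin{equation}\label{e.U}
\av{U(f1_{3Q})^{1/2}}_Q\lesssim\|f\|_{\psi,3Q}^{1/2}.
\end{equation}
The next lemma controls the nonlocal part of $T$. We prove it in Section 6.

\begin{lemma}[Tail Lemma]\label{l.tail}
Let $f$ vanish on $3J$. Suppose that $\|f\|_{\psi,I}\le\lambda$ for all intervals $I\supset J$, and that $Uf\le\lambda$ on a subset of $J$ of measure at least $|J|/2$. Then $\|Tf\|_{\exp L^2,J}\lesssim\lambda$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p.sparse}]
We claim that every interval $Q$ has disjoint dyadic subintervals $J$, with $\sum|J|\le|Q|/2$, such that
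\begin{equation}\label{e.rec}
\int_Q|T(f1_{3Q})g|\le C|Q|\|f\|_{\psi,3Q}\|g\|_{\psi,Q}+\sum_J\int_J|T(f1_{3J})g| .
\end{equation}
We may assume that $f=f1_{3Q}$ and $\|f\|_{\psi,3Q}=1$. By \eqref{e.U} and \eqref{e.FS}, there is an absolute constant $\lambda$ such that
\[
\Omega=\{x\in Q:Uf(x)>\lambda\text{ or }M_\psi f(x)>\lambda\}
\]
has measure at most $|Q|/16$. Let the $J$ be the maximal dyadic subintervals of $Q$ with $|J\cap\Omega|>|J|/8$. Then $\sum|J|\le|Q|/2$ and $|J\cap\Omega|\le|J|/4$. Also $|Tf|\le\lambda$ a.e. on $Q\setminus\bigcup J$.

Each $J$ has a point outside $\Omega$, so $\|f\|_{\psi,I}\le\lambda$ for all $I\supset J$. By \eqref{e.U}, $U(f1_{3J})\lesssim1$ on three quarters of $J$. Thus $U(f1_{\R\setminus3J})\lesssim1$ on half of $J$. The Tail Lemma and H\"older's inequality give
\[
\sum_J\int_J|T(f1_{\R\setminus3J})g|\lesssim\sum_J|J|\|g\|_{\psi,J}\le2|Q|\|g\|_{\psi,Q}.
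\]
The last step is \eqref{e.alpha} on each $J$, with $\alpha=\|g\|_{\psi,Q}$. This proves \eqref{e.rec}.

Iterate \eqref{e.rec}, starting from an interval that contains both supports. Since $T$ is bounded on $L^2$, the remainder after $n$ steps is $O(2^{-n})$. The triples of the selected intervals form the required family.
\end{proof}

\section{The inductive construction}

In this section $\Phi$ is as in Theorem \ref{t.B}, so that
\[
\eta(t):=\psi(t)/\Phi(t)
\]
is nonincreasing for large $t$. The substitution $y=\log\log t$ shows that \eqref{e.condB} is equivalent to $\int^\infty y^{1/2}\eta(\exp e^y)\,dy<\infty$. By monotonicity, it is also equivalent to the convergence of either of the series
\begin{equation}\label{e.series}
\sum_kk^{1/2}\eta(2^{2^k}),\qquad\sum_i\kappa_i^{3/2}\eta(\exp2^{11\kappa_i}),\quad\text{where }\kappa_i=2^i .
\end{equation}

We begin with a single stage. A set $X$ is replaced by a much smaller set $Y$, and a multiplier is made large on thin parts of $\kappa/2$ shells near $Y$.

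\begin{lemma}\label{l.stage}
For each sufficiently large even integer $\kappa$ there is a number $d=d(\kappa)\in[2^{-\kappa-1},2^{-\kappa}]$ with the following property. Let $X\subset[0,1)$ be a nonempty union of dyadic intervals of length $\ell$. For $1\le s\le\kappa/2$ let $\tau_s\in[\kappa,2^{5\kappa}]$, and put
\[
A=X\cap\ell\bigl(\Z+[0,2^{-\kappa})\bigr),\qquad V_s=X\cap\ell\bigl(\Z+[2^{s-\kappa},2^{s+1-\kappa})\bigr).
\]
Then there are a finite union of dyadic intervals $Y\subset A$, sets $G_s\subset\R$, and a multiplier $m$ such that:
\begin{enumerate}
\item $|Y\cap I|=2^{-\kappa}d\,|I|$ for each dyadic $I\subset X$ of length $\ell$;
\item $G_s$ has period $2^{-\kappa}\ell$ and density $g_s\ge\exp(-2\tau_s^2)$;
\item $|T_m1_Y|\ge\frac1{40}\,d\,\kappa^{1/2}\,2^{-s}\tau_s$ on $V_s\cap G_s$;
\item $m$ is a finite sum of tent functions of height $1$, supported in intervals $[\lambda_j/2,2\lambda_j]$ with $\lambda_1\ge16/\ell$ and $\lambda_{j+1}\ge16\lambda_j$.
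\end{enumerate}
\end{lemma}

\begin{proof}
We first choose sets in a torus. Let $r=1$ on $\Z+[-\frac14,\frac14)$ and $r=-1$ elsewhere. Choose $t$ so that a standard Gaussian exceeds $t$ with probability $\frac34\,2^{-\kappa}$. For large $\kappa$ we have $t\ge\kappa^{1/2}$. In $\mathbb T^N$ define
\[
\mathcal F=\Bigl\{\sum_{j=1}^Nr(\theta_j)\ge t\sqrt N\Bigr\},\qquad\mathcal G_\tau=\Bigl\{\sum_{j=1}^N\cos2\pi\theta_j>\tau\sqrt N\Bigr\}.
\]
The cosines have variance $\frac12$. By the central limit theorem we can fix $N=N(\kappa)$ so that $d:=|\mathcal F|$ lies in $[2^{-\kappa-1},2^{-\kappa}]$, and $|\mathcal G_\tau|>\exp(-2\tau^2)$ for all $\tau\in[\kappa,2^{5\kappa}]$. The conditional mean of $\ee(-\theta_j)$ given $r(\theta_j)$ is $\frac2\pi r(\theta_j)$. By symmetry, the number
\begin{equation}\label{e.c}
c:=\int_{\mathcal F}\ee(-\theta_j)\,d\theta=\frac2{\pi N}\int_{\mathcal F}\sum_{n=1}^Nr(\theta_n)\,d\theta\ge\frac{2d\kappa^{1/2}}{\pi\sqrt N}
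\end{equation}
does not depend on $j$.

Next we transfer these sets to the line. For an integer $q>2\kappa$ put $\lambda_j=2^{jq}/\ell$ and $\Theta(x)=(\lambda_1x,\dots,\lambda_Nx)\in\mathbb T^N$. Define
\[
Y=A\cap\Theta^{-1}(\mathcal F),\qquad G_s=\Theta^{-1}(\mathcal G_{\tau_s}).
\]
On each dyadic interval of length $2^{-\kappa}\ell$, the functions $r(\lambda_jx)$ are independent symmetric signs. This gives (1). If $h\in L^1(\R)$ and $H$ is Riemann integrable on $\mathbb T^N$, then
\begin{equation}\label{e.equi}
\int h(y)H(\Theta(y))\,dy\longrightarrow\int h\int H\qquad(q\to\infty).
\end{equation}
For characters $H$ this is the Riemann--Lebesgue lemma, and the general case follows by approximation from above and below. So (2) holds for large $q$.

Let $R=4^\kappa$. Let $b$ be the tent function supported on $[-1,R]$ with peak $b(0)=1$. Its inverse Fourier transform is the Lipschitz function
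\[
a(x)=\frac{1-\ee(-x)+(1-\ee(Rx))/R}{4\pi^2x^2}.
\]
Uniformly in $\kappa$, we have $|a(x)|\lesssim x^{-2}$, and $a(x)=\frac i{2\pi x}+O(1)$ for $2^{-\kappa}\le x\le1$. Put $a_\ell(x)=\ell^{-1}a(x/\ell)$. For $x\in V_s$, separate the nearest component of $A$ from the others. Since $s\le\kappa/2$ and $\kappa$ is large, we get
\begin{equation}\label{e.shell}
|a_\ell*1_A(x)|\ge\frac{2^{-s-1}}{2\pi}-O(2^{-\kappa})\ge\frac{2^{-s}}{20}.
\end{equation}

Take $m(\xi)=\sum_{j=1}^Nb(\ell(\xi-\lambda_j))$, which satisfies (4). By \eqref{e.equi},
\begin{align*}
T_m1_Y(x)&=\sum_j\ee(\lambda_jx)\int_Aa_\ell(x-y)\,\ee(-\lambda_jy)1_{\mathcal F}(\Theta(y))\,dy\\
&=c\,(a_\ell*1_A)(x)\sum_j\ee(\lambda_jx)+o(1)\qquad(q\to\infty).
\end{align*}
The error is uniform on $[0,1]$, because the integrals are equicontinuous in $x$. On $G_s$ the last sum has modulus at least $\tau_s\sqrt N$. Since $\frac1{10\pi}>\frac1{40}$, \eqref{e.c} and \eqref{e.shell} give (3) for large $q$.
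\end{proof}

We now nest the stages, with the largest $\kappa$ at the coarsest scale.

\begin{proposition}\label{p.main}
There is $i_0$ such that for each $n\ge i_0$ there are a set $E\subset[0,1)$ of positive measure, a weight $w$ with $M_\Phi w\le3$ on $E$, and a multiplier $m$ with $\|m\|\le3$, for which
\[
w(\{|T_m1_E|>1\})\gtrsim|E|\sum_{i=i_0}^n\kappa_i^{3/2}\eta(\exp2^{11\kappa_i}).
\]
\end{proposition}

\begin{proof}
\emph{The set.} Take $i_0$ large. For $i_0\le i\le n$ and $1\le s\le\kappa_i/2$, put
\[
d_i=d(\kappa_i),\qquad D_i=\prod_{i_0\le j<i}2^{-\kappa_j}d_j,\qquad\tau_{i,s}=\frac{120\cdot2^s}{D_id_i\kappa_i^{1/2}} .
\]
We have $2^{-3\kappa_i}\le D_i\le1$, so $\kappa_i\le\tau_{i,s}\le2^{5\kappa_i}$.

Start with $E_{n+1}=[0,1)$ and $\ell_n=1$. For $i=n,n-1,\dots,i_0$, apply Lemma \ref{l.stage} with $\kappa_i$, $X=E_{i+1}$, $\ell=\ell_i$ and the numbers $\tau_{i,s}$. It produces $E_i:=Y$, along with $A_i$, $V_{i,s}$, $G_{i,s}$, $g_{i,s}$ and $m_i$. Then choose a dyadic length $\ell_{i-1}$ so small that three conditions hold:
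\begin{itemize}
\item $E_i$ is a union of dyadic intervals of length $\ell_{i-1}$;
\item $m_i$ is supported in $(0,1/\ell_{i-1})$;
\item the kernel of $T_{m_i}$ oscillates by at most $1$ on every interval of length $\ell_{i-1}$.
\end{itemize}
Finally set $E=E_{i_0}$.

By (1), $|E\cap I|=D_i|I|$ for each dyadic $I\subset E_i$ of length $\ell_{i-1}$. Thus $1_E-D_i1_{E_i}$ has mean zero on each such $I$. It is bounded by $1$ and supported in $E_i$, so $|T_{m_i}(1_E-D_i1_{E_i})|\le1$. With (3) and the choice of $\tau_{i,s}$, this gives
\begin{equation}\label{e.large}
|T_{m_i}1_E|\ge2\quad\text{on }V_{i,s}\cap G_{i,s}.
\end{equation}

\emph{The weight.} The sets $V_{i,s}\subset E_{i+1}\setminus E_i$ are pairwise disjoint. Define
\[
w=\sum_{i,s}h_{i,s}1_{V_{i,s}\cap G_{i,s}},\qquad\text{where }\Phi(h_{i,s})=1/g_{i,s}.
\]
Split each $V_{i,s}$ into dyadic intervals $P$ of length $2^{-\kappa_i}\ell_i$. All these intervals are disjoint. By (2) they satisfy $\int_P\Phi(w)=|P|$. Since $E\subset A_i$, they also satisfy $\operatorname{dist}(P,E)\ge|P|$. If an interval $Q$ meets $E$, every $P$ that meets $Q$ therefore lies in $3Q$. Hence $\int_Q\Phi(w)\le3|Q|$, and $M_\Phi w\le3$ on $E$.

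To estimate the mass of $w$, note that $|E|=D_id_i|A_i|$. So
\[
|V_{i,s}|=2^s|A_i|=\tfrac1{120}\,\kappa_i^{1/2}\tau_{i,s}|E| .
\]
Also $1\le h_{i,s}\le1/g_{i,s}\le\exp(2\tau_{i,s}^2)$. It follows that
\begin{align*}
w(V_{i,s})=\frac{|V_{i,s}|}{\varphi(h_{i,s})}
&\gtrsim\kappa_i^{1/2}|E|\,\frac{\tau_{i,s}}{\varphi(\exp(2\tau_{i,s}^2))}\\
&\approx\kappa_i^{1/2}|E|\,\eta(\exp(2\tau_{i,s}^2))
\ge\kappa_i^{1/2}|E|\,\eta(\exp2^{11\kappa_i}).
\end{align*}
There are $\kappa_i/2$ values of $s$. So $w(\R)$ satisfies the lower bound in the statement.

\emph{The multiplier.} Let $m=\sum_i\varepsilon_im_i$, with independent random signs $\varepsilon_i$. By (4) and the choice of the $\ell_i$, an interval $[2^k,2^{k+1}]$ meets the support of at most one tent. Thus $\|m\|\le3$. For any complex numbers $y,z$, one of $|y\pm z|$ is at least $|z|$. By \eqref{e.large}, at each point where $w>0$ we then have $|T_m1_E|\ge2$ with probability at least $\frac12$. Some choice of signs therefore gives $w(\{|T_m1_E|>1\})\ge w(\R)/2$.
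\end{proof}

\section{Proof of the main theorems}

Write $u=M_\Phi w$. In the proofs of sufficiency we assume $\|m\|\le1$. We also assume that all the averages $\|w\|_{\Phi,Q}$ are finite, since otherwise $u\equiv\infty$.

\begin{proof}[Proof of Theorem \ref{t.B}]
\emph{Necessity.} By Remark \ref{r.Baire}, \eqref{e.end} holds with one constant for all $\|m\|\le3$. Apply it to the examples of Proposition \ref{p.main}, with $f=1_E$ and $\lambda=1$. The right side is $O(|E|)$. So the second series in \eqref{e.series} converges.

\emph{Sufficiency.} We may take $\lambda=1$. Let $k_0$ be a large integer. By \eqref{e.FS}, the set $\Omega=\{M_\psi f>4^{-k_0}\}$ satisfies $w(\Omega)\le C(k_0)\int\psi(|f|)u$. Let $E$ be a bounded subset of $\{|T_mf|>1\}\setminus\Omega$ on which $w$ is bounded. It is enough to estimate $w(E)$. Put $v=w1_E$. Proposition \ref{p.sparse} and Remark \ref{r.thin} give
\begin{equation}\label{e.start}
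w(E)\le\int|T_mf|\,v\lesssim\sup_{\mathcal S\text{ thin}}\Lambda_{\mathcal S}(f,v).
\end{equation}

Fix a thin family $\mathcal S$. Only intervals meeting $E$ contribute, so we need only consider
\[
\mathcal S_k=\{Q\in\mathcal S:4^{-k-1}<\|f\|_{\psi,Q}\le4^{-k}\},\qquad k\ge k_0 .
\]
Since $\psi(4t)\le8\psi(t)$, each $Q\in\mathcal S_k$ satisfies
\[
|Q|\le\int_Q\psi(4^{k+1}|f|)\le8|Q|.
\]
Remove from $Q$ the smaller members of $\mathcal S_k$. By thinness, the integral over the remaining set is at least $|Q|/2$. These remaining sets are disjoint, so
\begin{equation}\label{e.pack}
\sum_{Q\in\mathcal S_k}|Q|\|w\|_{\Phi,Q}\le2\int\psi(4^{k+1}|f|)u\lesssim4^kk^{1/2}\int\psi(|f|)u .
\end{equation}

Put $n=2^k$. For $Q\in\mathcal S_k$, let $Q^*$ be the union of the members of $\mathcal S_k$ that lie $n$ generations below $Q$ in $\mathcal S_k$. Then $|Q^*|\le16^{-n}|Q|$, and each point lies in at most $n$ of the sets $Q\setminus Q^*$. We claim that
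\begin{equation}\label{e.split}
\|v\|_{\psi,Q}\lesssim n^{1/2}\av{v1_{Q\setminus Q^*}}_Q+\bigl(2^{-n}+\eta(2^n)\bigr)\|w\|_{\Phi,Q}.
\end{equation}
To prove this, normalize $\|w\|_{\Phi,Q}=1$. By \eqref{e.alpha},
\[
\|v\|_{\psi,Q}\le2^{-n}+\av{v\log^{1/2}(e+2^nv)}_Q .
\]
The set $\{v\le2^n\}$ contributes at most $Cn^{1/2}(\av{v1_{Q\setminus Q^*}}_Q+8^{-n})$. On $\{v>2^n\}$ the integrand is at most $C\psi(v)\le C\eta(2^n)\Phi(v)$, as $k_0$ is large. This proves \eqref{e.split}.

Multiply \eqref{e.split} by $4^{-k}|Q|$, sum, and use \eqref{e.pack}. We obtain
\[
\Lambda_{\mathcal S}(f,v)\lesssim\sum_{k\ge k_0}2^{-k/2}w(E)+\sum_{k\ge k_0}k^{1/2}\bigl(2^{-2^k}+\eta(2^{2^k})\bigr)\int\psi(|f|)u .
\]
The last series converges by \eqref{e.condB} and \eqref{e.series}. For large $k_0$, the first term is absorbed by the left side of \eqref{e.start}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
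\emph{Necessity.} Suppose that the weak type inequality holds, and take $w=1_{[0,1]}$. By Remark \ref{r.Baire} and Kolmogorov's inequality, $\int_0^1|T_mf|\lesssim\|m\|\|f\|_{L^p(u)}$. For real $m$, duality gives
\begin{equation}\label{e.dual}
\int|T_mw|^{p'}u^{1-p'}\lesssim\|m\|^{p'}.
\end{equation}
For $j\ge1$ let $m_j(\xi)=(2-2^j\xi)1_{[2^{-j},2^{1-j})}(\xi)$. Integration by parts shows that its kernel is
\[
\frac{i\,\ee(2^{-j}x)}{2\pi x}+O(2^jx^{-2}).
\]
Let $x\in[2^n,2^{n+1}]$ with $n$ large. Then $|T_{m_j}w(x)|\gtrsim2^{-n}$ for $1\le j\le n/2$. Moreover,
\[
u(x)\le1/\Phi^{-1}(2^n)\le2^{-n}\varphi(2^n).
\]
The multipliers $\sum_{j\le N}\pm m_j$ have bounded norm. Average \eqref{e.dual} over the signs, apply Khintchine's inequality, and let $N\to\infty$. This gives $\sum_nn^{p'/2}\varphi(2^n)^{1-p'}<\infty$, which is \eqref{e.condA}.

\emph{Sufficiency.} Write $L(s)=\log(e+s)$. Put $\Gamma(s)=0$ for $s\le1$, and
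\[
\Gamma(s)=s^{p'}L(s)^{p'/2}\varphi(s)^{1-p'}+s^{1+1/p}L(s)^{1/2},\qquad s>1 .
\]
Since $1+1/p<p'$, condition \eqref{e.condA} gives $\int_1^\infty\Gamma(s)s^{-p'-1}ds<\infty$. We claim that
\begin{equation}\label{e.Young}
\psi(st^{1/p})\lesssim1+\Gamma(s)+\Phi(t),\qquad s,t\ge0 .
\end{equation}
If $s\le1$ or $t\ge s^{2p'}$, the left side is $O(1+t)$, which suffices. Otherwise it is $O(sL(s)^{1/2}t^{1/p})$. For $t<s$ this is $O(\Gamma(s))$. For $t\ge s$, Young's inequality bounds $sL(s)^{1/2}t^{1/p}$ by $\Gamma(s)+t\varphi(s)\le\Gamma(s)+\Phi(t)$. This proves \eqref{e.Young}.

Let $g$ be bounded and supported in a bounded set on which $w$ is bounded. Put $G=|g|w^{1/p'}$ and
\[
N_Q=\inf\{\alpha>0:\av{\Gamma(G/\alpha)}_Q\le1\},\qquad\mathcal N(x)=\sup_{Q\ni x}N_Q .
\]
If $\mathcal N(x)>\alpha$, then $M(\Gamma(G/\alpha))(x)>1$. The weak type $(1,1)$ of $M$ gives
\[
\|\mathcal N\|_{p'}^{p'}\lesssim\int_0^\infty\alpha^{p'-1}\int_\R\Gamma(G/\alpha)\,dx\,d\alpha\lesssim\|G\|_{p'}^{p'} .
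\]
By \eqref{e.Young} and convexity, $\|gw\|_{\psi,Q}=\|Gw^{1/p}\|_{\psi,Q}\lesssim N_Q\|w\|_{\Phi,Q}^{1/p}$. Since $\|w\|_{\Phi,Q}\le u$ on $Q$, Proposition \ref{p.sparse} yields
\[
|\langle T_mf,gw\rangle|\lesssim\sum_{Q\in\mathcal S}|Q|\,\|fu^{1/p}\|_{\psi,Q}N_Q\lesssim\int M_\psi(fu^{1/p})\,\mathcal N .
\]
The operator $M_\psi$ is bounded on $L^p$. So the right side is at most $C\|f\|_{L^p(u)}\|g\|_{L^{p'}(w)}$, and \eqref{e.strong} follows by duality.
\end{proof}

\section{Proof of the Tail Lemma}

The kernel of $T_k$ is $\ee(\xi_kx)a_k(x)$, where
\[
a_k(x)=c_k\int_0^\infty\chi(2^{-k}(\xi_k+t))\,\ee(tx)\,dt .
\]
Differentiate $n$ times. Then either estimate directly or integrate by parts $n+1$ times. This gives
\begin{equation}\label{e.ak}
|a_k^{(n)}(x)|\lesssim\min(2^k,|x|^{-1})^{n+1},\qquad n=1,2 .
\end{equation}
Write
\[
T_kf(x)=\ee(\xi_kx)B_k(x),\qquad B_k(x)=\int a_k(x-y)\,\ee(-\xi_ky)f(y)\,dy .
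\]
Fix $x_0\in J$ with $Uf(x_0)\le\lambda$, so that $\sum_k|B_k(x_0)|^2\le\lambda^2$. Call $k\in\mathcal K$ \emph{high} if $\xi_k\ge1/|J|$, and \emph{low} otherwise.

\emph{High frequencies.} Partition $\R\setminus3J$ into intervals $I$ with $|I|=\operatorname{dist}(I,J)=2^n|J|$, two for each $n\ge0$. Each satisfies $\|f\|_{\psi,I}\le3\lambda$. Fix $x\in J$, and let $y_0$ be the left endpoint of $I$. For $y\in I$,
\[
a_k'(x-y)=a_k'(x-y_0)-\int_Ia_k''(x-z)1_{\{y>z\}}\,dz .
\]
Apply \eqref{e.Z2} on $I$ to $f$ and to each $f1_{(z,\infty)}$. With \eqref{e.ak} and Minkowski's inequality, this gives
\[
\Bigl(\sum_{k\text{ high}}\Bigl|\int_Ia_k'(x-y)\,\ee(-\xi_ky)f(y)\,dy\Bigr|^2\Bigr)^{1/2}\lesssim\frac\lambda{|I|}.
\]
Sum over $I$. The vector $B=(B_k)_{k\text{ high}}$ then satisfies $\|B'\|_{\ell^2}\lesssim\lambda/|J|$ on $J$. Comparing with $x_0$, we also get $\|B\|_{\ell^2}\lesssim\lambda$ on $J$. If $x_1$ is the left endpoint of $J$, then
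\[
B(x)=B(x_1)+\int_JB'(z)1_{\{x>z\}}\,dz,\qquad x\in J .
\]
By \eqref{e.Z1} and Minkowski's inequality,
\[
\Bigl\|\sum_{k\text{ high}}T_kf\Bigr\|_{\exp L^2,J}\lesssim\lambda .
\]

\emph{Low frequencies.} Here $2^k|J|\le2$. The averages of $|f|$ over intervals containing $J$ are at most $\lambda$. So \eqref{e.ak} gives $|B_k'|\lesssim2^k\lambda$ on $J$. Comparing with $x_0$, we get $|B_k|\lesssim\lambda$, and hence $|(T_kf)'|\lesssim2^k\lambda$ on $J$. Summing the geometric series, we see that $\sum_{k\text{ low}}T_kf$ oscillates by $O(\lambda)$ on $J$.

The two cases show that $\|Tf-c\|_{\exp L^2,J}\lesssim\lambda$ for some constant $c$. Average $|Tf-c|$ over the subset of $J$ where $|Tf|\le\lambda$, which has measure at least $|J|/2$. This gives $|c|\lesssim\lambda$, and the lemma follows. \qed

\end{document}
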